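\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\dv}{div}
\title{Limit cycles of quadratic systems\\ close to a codimension-four center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in a quadratic system close enough to a codimension-four center
$Q_4$, at most three limit cycles surround the focus. The cycles may be
arbitrarily large, and the two non-generic centers are included. Hence the
closed period annulus has cyclicity exactly three, a bound previously known for
the open annulus. Moreover, a system close to a generic $Q_4$ system has at most
three limit cycles in the whole plane. The proof uses Descartes' rule of signs
for the Abelian integrals, and a Dulac function for the center whose annulus
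reaches a nilpotent point.
\end{abstract}

\section{Introduction}

A plane quadratic vector field with a center lies in at least one of four
irreducible families: Hamiltonian, reversible, generalized Lotka-Volterra, and
the codimension-four family $Q_4$, see \.Zo{\l}\c{a}dek \cite{Zo}. We study
the last one, which in a complex coordinate reads
\begin{equation}\label{Q4}
\dot z=-iz+4z^2+2|z|^2+\alpha\bar z^2,\qquad |\alpha|=2 .
\end{equation}
The center is generic if $\alpha\ne\pm2$. The two remaining systems $Q_4^\pm$
are also reversible. In all cases the period annulus is unbounded. In the
Poincar\'e disc it is bounded by a graphic $\Gamma$ with singular points at
infinity. Limit cycles may emerge from the center, from the ovals, or from
$\Gamma$. The cyclicity of the \emph{closed} period annulus is the maximal
number of cycles which emerge from these three sources simultaneously under
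quadratic perturbations.

The center produces at most three cycles, by Bautin \cite{Ba}. For the open
annulus the value three was conjectured in \cite{Zo}, and proved for $Q_4^\pm$
by Iliev \cite{I97,I98}. In the generic case Gavrilov and Iliev \cite{GI}
obtained the bound eight, Zhao \cite{Zh} lowered it to five, and Meng and Zhao
\cite{MZ} recently reached three. These results concern cycles which stay in a
compact part of the annulus. They do not extend automatically to $\Gamma$,
since a polycycle with two saddles can produce cycles that the Abelian integral
does not detect \cite{DR}.

Less is known about $\Gamma$. \'Swirszcz \cite{Sw} studied its cyclicity in a
reversible family containing $Q_4^+$, see also the account in \cite{MV}. For
$Q_4^-$ the graphic has type $(H^3_{13})$ and passes through a nilpotent point.
Roussarie and Rousseau \cite{RR} proved finite cyclicity for one of the limit
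periodic sets obtained by blowing it up. The preprint \cite{OA} asserts that the
number of limit cycles is uniformly bounded in every degree; we do not use it.
Our result gives the exact number near $Q_4$.

\begin{theorem}\label{th1}
Every system $X_0$ of the form $(\ref{Q4})$ has a neighborhood $U$ in the space
of real quadratic vector fields with the following properties. Limit cycles are
counted with multiplicity.
\begin{itemize}
\item[\rm(a)] Each field in $U$ has at most three limit cycles surrounding the
singular point which comes from the center.
\item[\rm(b)] If $X_0$ is generic, each field in $U$ has at most three limit
cycles in the whole plane.
\end{itemize}
The bound is attained: for every $\alpha$, both the closed period annulus and
the graphic $\Gamma$ have cyclicity exactly three.
\end{theorem}

For $\alpha=\pm2$ a second focus can be born from a nilpotent point away from
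the annulus. We make no claim about cycles surrounding that focus.

We outline the proof. We start from the Picard-Fuchs equation of \cite{GI}, in
the form given to it in \cite{MZ}, and compute the Taylor coefficients of its
solution. After a normalization, their third differences are positive.
Descartes' rule then gives a short new proof of the bound in \cite{MZ}. It also
shows that each degeneracy of the integral at $\Gamma$ removes one zero from
the annulus (Proposition \ref{p1}). If $\alpha\ne-2$, the saddles of $\Gamma$ are
hyperbolic. Division in the Bautin ideal, as in \cite{Ro}, then shows that each
cycle near $\Gamma$ uses up one of the three zeros (Proposition \ref{p3}). If
$\alpha=-2$, cycles can tend to $\Gamma$ at several different rates. We separate
these by the rescaling which underlies the blow-up in \cite{RR}. A Dulac
function of Cherkas type \cite{CGS} gives an exact formula for the derivative of
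the return map, which we follow through all the scales (Proposition \ref{p4}).

\section{The codimension-four systems and their annuli}

We write $f\lesssim g$ for $f=O(g)$, $f\asymp g$ if also $g\lesssim f$, and
$f\ll g$ for $f=o(g)$. Time is denoted by $\tau$. Recall that a closed orbit of
a quadratic system is convex and surrounds exactly one singular point, a focus
or a center \cite{Co}. By analyticity, no limit cycle surrounds a center.

A reflection combined with time reversal replaces $\alpha$ by $\bar\alpha$. So
let $\alpha=2(p-iq)^2$ with $p,q\ge0$ and $p^2+q^2=1$. The substitution
$\xi+i\eta=-4(q+ip)\bar z$ turns (\ref{Q4}) into
\begin{equation}\label{pq}
\dot\xi=-\eta-q\xi^2-p\xi\eta,\qquad
\dot\eta=\xi+p\xi^2-3q\xi\eta-2p\eta^2 .
\end{equation}
Here $Q_4^+$ is $q=0$ and $Q_4^-$ is $p=0$. Put
$$
\psi=1+2p\xi-2q\eta+\xi^2,\qquad
\varphi=1+3p\xi+3p^2\xi^2+p\xi^3-3q\eta(1+p\xi).
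$$
Then $X_0\psi=\frac25\psi\dv X_0$, so $\psi^{-5/2}$ is an integrating factor.
The first integral defined by $dH=\psi^{-5/2}(\dot\eta\,d\xi-\dot\xi\,d\eta)$,
$H(0)=0$, satisfies $\varphi\psi^{-3/2}=1-3q^2H$. We label the oval $H=h$ by
$$
t=6h-9q^2h^2,\qquad\text{so that}\qquad 1-3q^2h=\sqrt{1-q^2t}.
$$
For every $q$ the period annulus corresponds to $0<t<1$.

The phase portraits are classical \cite{Sch,Zo}. Let $p>0$. In the chart
$s=1/\xi$, $k=\eta/\xi$, the compactified field is
$$
\dot s=s(q+pk+ks),\qquad \dot k=p-2qk-pk^2+s(1+k^2).
$$
It has saddles at $s=0$, $k=(-q\pm1)/p$, with eigenvalue $\mp2$ along the equator
and $\pm1$ across it. The graphic $\Gamma$ consists of these saddles, the arc of
the equator between them, and one finite orbit. The ray $\eta=0$, $\xi>0$ is a
transversal from the center to this arc, and $1-t\asymp s^2$ near its end. If
also $q>0$, there are four simple finite singular points: the center, a node
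with eigenvalue ratio $2:3$, and two non-real points. If $p=0$, the annulus
fills the half-plane $\eta<\frac13$.

\section{The Picard-Fuchs equation and its Taylor coefficients}

Let $0<q<1$. The first-order Melnikov functions
$M(h)=\oint_{H=h}\psi^{-5/2}\omega$, with $\omega$ a quadratic one-form, form a
four-dimensional space $\mathcal M_q$ \cite[Theorem 2(iii)]{I98}. We use its
description in \cite[Section 3]{GI}, where $\kappa=p^{-2}$ and the level of the
Hamiltonian is $-\frac23(1-3q^2h)$. Put $N=dM/dh$. The map
$$
M\mapsto G=(1-3q^2h)N+3q^2M
$$
sends $\mathcal M_q$ onto the span of $J_1$, $tJ_1$, $J_2$ and $J$. Here
$$
J_1={}_2F_1(\tfrac16,\tfrac56;1;t),\qquad J_2={}_2F_1(-\tfrac16,\tfrac16;1;t),
\qquad J=1-\tfrac{31}{36}t+\dots
$$
are the integrals $I'_{0,0}$, $I'_{1,1}$ and $J$ of \cite{GI}, normalized to be
$1$ at $t=0$; see \cite[Lemma 8]{Zh} for the expansions. We replace $J$ by
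$$
K=\tfrac{12}{5}p^{-2}\big[(1-\tfrac t6)J_1-J_2\big]-p^{-4}\big[(1-t)J_1-J\big].
$$
The second-order equation for $J$ in \cite{GI} then becomes
\begin{equation}\label{K}
(1-t)(1-q^2t)K''-\tfrac12p^2K'+\tfrac5{36}q^2K=tJ_1',\qquad K(0)=K'(0)=0 .
\end{equation}
This computation is carried out in \cite[Proposition 4.1]{MZ}: equation
(\ref{K}) is the difference of the two equations there, divided by $p^2$.

Since $dG=(1-3q^2h)\,dN$, the space $\mathcal M_q$ is described by
\begin{equation}\label{N}
M(0)=0,\qquad N(t)=G(0)+\int_0^t\frac{G'(x)\,dx}{\sqrt{1-q^2x}},\qquad
G\in\operatorname{span}(J_1,tJ_1,J_2,K).
\end{equation}
We take (\ref{K}) and (\ref{N}) as the definition of $\mathcal M_q$ for $q=0,1$.
The space then depends continuously on $q\in[0,1]$.

Let $(x)_n$ and $x^{\underline n}$ be the rising and falling factorials, and
$\Delta$ the forward difference. Put
$$
E_n=\frac{(-\frac16)_n(-\frac56)_n}{n!^2}>0,\qquad E_n\asymp(n+1)^{-3}.
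$$

\begin{lemma}\label{l1}
The functions $G$ in $(\ref{N})$ are the series $\sum E_ng_nt^n$ with
$g_n=\pi(n)+\gamma k_n$. Here $\pi$ is a polynomial of degree at most two,
$\gamma\in\mathbb R$, and
$$
\Delta^3k_n\ge \mathrm{const}\cdot(n+1)^{-3/2}>0\qquad(n\ge0).
$$
If $q=1$, then $k_n$ is a cubic polynomial in $n$.
\end{lemma}

\begin{proof}
The coefficients of $J_1$, $tJ_1$, $J_2$, divided by $E_n$, are
$\frac{36}5(n-\frac16)(n-\frac56)$, $\frac{36}5n^2$ and $-\frac65(n-\frac56)$.
They span the quadratic polynomials. For $K=\sum E_nk_nt^n$, equation (\ref{K})
says that $k_0=k_1=0$ and
$$
\frac{(n+\frac16)(n+\frac56)}{n+2}k_{n+2}-2nk_{n+1}+(n+1)k_n
+p^2\big[(n-\tfrac12)k_{n+1}-(n+1)k_n\big]=\tfrac{36}5n(n+1).
$$
The operator on the left sends $n^{\underline j}$ to
$(j-\frac76)(j-\frac{11}6)(n+1)^{\underline{j-1}}+p^2(j-\frac32)(n+1)^{\underline j}$.
Hence, up to a positive factor,
$$
k_n=\sum_{j\ge0}\frac{(-p^2)^j(\frac32)_j}{(\frac{13}6)_j(\frac{17}6)_j}\,
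n^{\underline{j+3}},\qquad
\frac{\Delta^3k_n}6=\sum_{j=0}^n\binom nj(-p^2)^j
\frac{(4)_j(\frac32)_j}{(\frac{13}6)_j(\frac{17}6)_j}.
$$
Let $b_n$ be the last sum at $p=1$. By the binomial theorem, the sum for
general $p$ equals the average $\sum_j\binom njp^{2j}q^{2(n-j)}b_j$. So it
suffices to show that $b_n\gtrsim(n+1)^{-3/2}$. The classical transformation
\cite[Section 3.3]{AAR}
$$
{}_3F_2(-n,a,b;d,e;1)=\frac{(e-b)_n}{(e)_n}\,{}_3F_2(-n,d-a,b;d,1+b-e-n;1),
$$
with $(a,b,d,e)=(4,\frac32,\frac{17}6,\frac{13}6)$, gives
$$
b_n=\frac{(\frac23)_n}{(\frac{13}6)_n}\sum_{j=0}^n
\frac{(-n)_j}{(\frac13-n)_j}\,\frac{(-\frac76)_j(\frac32)_j}{(\frac{17}6)_j\,j!}.
$$
The term $j=0$ is $1$. The only negative term is $j=1$, which equals
$-\frac{21}{34}\frac{n}{n-1/3}\ge-\frac{63}{68}$. Therefore
$b_n\ge\frac5{68}(\frac23)_n/(\frac{13}6)_n\asymp(n+1)^{-3/2}$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

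The theorem rests on four propositions. Zeros are always counted with
multiplicity, and $Z(N)$ is the number of zeros of $N$ in $0\le t<1$.

\begin{proposition}\label{p1}
Let $0\le q\le1$, $0\ne M\in\mathcal M_q$ and $N=dM/dh$. Then $Z(N)\le3$. The
behavior as $t\to1$ improves this bound as follows.
\begin{itemize}
\item[\rm(a)] Let $q<1$. Then $Z(N)\le2$ if $N=O(1)$, $Z(N)\le1$ if $N=o(1)$, and
$Z(N)=0$ if $N=o(\sqrt{1-t})$.
\item[\rm(b)] Let $q=1$. Then $Z(N)\le2$ if $N=O((1-t)^{-1/2})$, and $Z(N)\le1$
if $N=O(1)$.
\end{itemize}
\end{proposition}

The next statement is of a standard kind, cf.\ \cite{Ro,MV}. We prove the
version we need.

\begin{proposition}\label{p2}
Let an analytic family of vector fields have, at $\lambda=0$, a saddle with
eigenvalues proportional to $-r$ and $1$, where $r\in\{1,2\}$. Take transversals
$\Sigma_1,\Sigma_2$ to the corresponding separatrices, and a coordinate $s$ on
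$\Sigma_1$ which vanishes on the separatrix. Let $f$ be analytic near the two
separatrices and in $\lambda$.
\begin{itemize}
\item[\rm(a)] The transition from $\Sigma_1$ to $\Sigma_2$ and the integral
$\int f\,d\tau$ along it are holomorphic for small complex $\lambda$ and for $s$
in a sector $0<|s|<s_0$, $|\arg s|<1$. Uniformly there, the end point is at
distance $O(|s|^{r-1/4})$ from the separatrix, and the integral equals
\begin{equation}\label{exp}
l_0\log s+l_1+l_2s+O(|s|^{r-1/4}).
\end{equation}
The $l_j$ are holomorphic in $\lambda$, and $l_2=0$ if $r=1$.
\item[\rm(b)] Let a sequence of real functions, holomorphic in the sector, have
the form $(\ref{exp})$ with a uniform remainder, and let $l_j\to\hat l_j$. If $m$
is the first index with $\hat l_m\ne0$, then at most $m$ positive zeros tend
to $0$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{p3}
Assertion {\rm(a)} of Theorem $\ref{th1}$ holds if $p>0$.
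\end{proposition}

\begin{proposition}\label{p4}
Assertion {\rm(a)} of Theorem $\ref{th1}$ holds if $p=0$.
\end{proposition}

\noindent\textbf{Proof of Theorem \ref{th1}, assuming Propositions
\ref{p1}--\ref{p4}.} Assertion (a) is Propositions \ref{p3} and \ref{p4}. If
$X_0$ is generic, a nearby field has exactly two real singular points, and the
second one is still a node. No cycle surrounds it, so (b) follows.

Cycles close to an oval or to $\Gamma$ surround the focus, so both cyclicities
are at most three. For the lower bound, fix three ovals of a generic system.
Some non-zero $M\in\mathcal M_q$ vanishes on them. These zeros are simple, by
Proposition \ref{p1} and Rolle's theorem, so they produce three limit cycles
(cf.\ \cite[Theorem 1.2]{MZ}). The ovals can be taken arbitrarily close to
$\Gamma$. Finally, $Q_4^\pm$ and their ovals are limits of generic systems and
their ovals. \hfill$\Box$

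\medskip
\noindent\textbf{Proof of Proposition \ref{p1}.} Write $G$ as in Lemma \ref{l1}.
We first show:
\begin{quote}
$(*)$ If $\Delta^mg_n$ has the same strict sign for all $n\ge0$, then
$Z(N)\le m$. If in addition $N\to0$ as $t\to1$, then $Z(N)\le m-1$.
\end{quote}
Let $V(g)$ be the number of initial zeros of the sequence plus its number of
sign changes. Since $V(g)\le V(\Delta g)+1$, we have $V(g)\le m$. By (\ref{N}),
the order of $N$ at $0$ is the number of initial zeros. By (\ref{N}) and
Descartes' rule for power series, $dN/dt$ has no more zeros in $(0,1)$ than
$g_1,g_2,\dots$ has sign changes. By Rolle's theorem, $N$ has at most one zero
more than this in $(0,1]$. The extra zero can occur only if $|N|$ initially
decreases, that is, if $g_0\ne0$ and the next non-zero term has the opposite
sign. So $N$ has at most $V(g)$ zeros in $[0,1]$, which proves $(*)$.

We can take $m=3$ if $\gamma\ne0$, and $m=\deg\pi$ otherwise. Hence $Z(N)\le3$.
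For the rest we use the following consequence of $E_n\asymp n^{-3}$. If $g_n$ has
a constant sign for large $n$ and $|g_n|\gtrsim n^a$ with $a>1$, then
$|G'(t)|\gtrsim(1-t)^{1-a}$ as $t\to1$.

Let $q<1$ and let $N$ be bounded. The sequence $\Delta^2g_n$ is monotone. It
tends to $0$, because otherwise $|g_n|\gtrsim n^2$ and $N$ is unbounded. Thus we
can take $m=2$ if $\gamma\ne0$, and $m\le1$ if $\gamma=0$. This gives the first
two claims in (a). If $\gamma\neq0$, then
$|\Delta^2g_n|=|\gamma|\sum_{j\ge n}\Delta^3k_j\gtrsim n^{-1/2}$. It follows that
$|g_n|\gtrsim n^{3/2}$ and $|N(t)-N(1)|\gtrsim\sqrt{1-t}$. So
$N=o(\sqrt{1-t})$ forces $\gamma=0$, and $(*)$ gives $Z(N)=0$.

If $q=1$, then $g_n$ is a polynomial of degree $m\le3$. By (\ref{N}),
$|N|\gtrsim(1-t)^{3/2-m}$ when $m\ge2$. This proves (b). \hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{p2}.} (a) Analytic changes of
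coordinates and time bring the field near the saddle to
$Y=x\partial_x-\varrho(x,w,\lambda)w\partial_w$, with $|\varrho-r|<\frac18$ on the
bidisc $|x|,|w|\le2$. We can write
$$
f=f(0,0)+Y\big(f_0(w)+xf_1(w)+f_2(x)\big)+x^rw\tilde f
$$
with analytic functions, where $f_1=0$ if $r=1$. Indeed, $f_0$ and $f_2$ are
found by quadratures. For $r=2$, the function $f_1$ solves a linear equation with
a regular singular point, which is solvable because $1-j\varrho(0,0,\lambda)\ne0$
for integers $j\ge0$.

Follow the orbit from $(x_0,1)$ to $x=1$, first in real time until $|x|=1$, and
then for a bounded imaginary time. Along it
$|w|\lesssim|x_0/x|^{r-1/8}$. Hence the final value of $w$ and the integral of
$x^rw\tilde f$ are $O(|x_0|^{r-1/8})$. The other terms give $-f(0,0)\log x_0$
plus analytic functions of the two end points. The regular transitions from
$\Sigma_1$ and to $\Sigma_2$ preserve the form (\ref{exp}).

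(b) Call the functions $L$. By Cauchy's inequalities the remainder may be
differentiated. The case $m=0$ is clear. If $m=1$, then at a small zero we have
$|l_0\log s|\ge|\hat l_1|/2$. So $sL'=l_0+O(s^{1/2})$ has the sign of $l_0$ at
every such zero, and there is at most one. If $m=2$, then
$(sL')'=l_2+O(s^{3/4})\ne0$. \hfill$\Box$

\medskip
In the two remaining proofs we suppose that a sequence of fields tends to $X_0$,
each with at least four limit cycles around the focus. We select four of them,
counted with multiplicity, and pass to subsequences without further comment. Let
$n_0$ of them stay bounded and let $n_\infty=4-n_0$.

In both cases the normalized displacement function will converge to a non-zero
$M\in\mathcal M_q$, holomorphically near the center and near each oval. Then
$n_0$ is at most the number of zeros of $M/t$ in $[0,1)$. (A small cycle cuts a
line through the focus twice, while $t$ vanishes to second order at the center.)
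Rolle's theorem gives
\begin{equation}\label{inner}
n_0\le Z(N),\quad\text{and}\quad n_0\le Z(N)-1
\ \text{ if $|M|$ decreases somewhere after its last zero.}
\end{equation}
In particular $n_\infty\ge1$.

\medskip
\noindent\textbf{Proof of Proposition \ref{p3}.} Up to an affine map and a
scaling of time, the fields near $X_0$ are
$$
\dot z=(\lambda_1-i)z+(4+\lambda_3+i\lambda_2)z^2+2|z|^2
+(2+\lambda_4)e^{i\vartheta}\bar z^2 .
$$
By the formulas for the focal values \cite{Ba,Zo}, the ideal of the Taylor
coefficients of the displacement function is generated near $X_0$ by
$$
\mu=(\lambda_1,\ \lambda_2,\ \lambda_3\sin\vartheta,\ \lambda_4\sin\vartheta).
$$
This ideal is radical. A function holomorphic and bounded by $1$ on a polydisc,
and zero where $\mu=0$, equals $\sum\mu_if_i$ with the $f_i$ uniformly bounded on
a smaller polydisc.

Apply this to the displacement on compact parts of the ray $\eta=0$, $\xi\ge0$,
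measured by $H$. At generic points of $Q_4$ the $f_i$ are Melnikov functions. By
continuity, they belong to $\mathcal M_q$ at $Q_4^+$ as well. Hence the
displacement divided by $|\mu|$ converges to some $M\in\mathcal M_q$. The $\mu_i$
are combinations of finitely many of its Taylor coefficients, so $M\ne0$.
Thus (\ref{inner}) holds.

Now take a transversal $\Sigma'$ to the finite orbit of $\Gamma$, with coordinate
$H$. For small $s>0$, the orbit through $(\xi,\eta)=(1/s,0)$ passes one saddle in
each direction of time and meets $\Sigma'$ at points $d_\pm(s)$. The large cycles
are the zeros of $d=d_+-d_-$. Put $L=\log(d_+'/d_-')$. For fixed $s$ we have
$d/|\mu|\to M$ and $L/|\mu|\to N$.

By Liouville's formula, $L$ is the integral of the divergence along the arc,
plus analytic functions of $d_\pm$. The form $\dv X\,d\tau$ is regular in the
compactified time. So $L$ has the form (\ref{exp}) with $r=2$. When $\mu=0$, the
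function $d$ vanishes identically, by analytic continuation in $s$. Then so do
$l_0,l_1,l_2$ and the remainder. Dividing these in the ideal, we see that
$L/|\mu|$ has the form (\ref{exp}) with bounded coefficients and a uniform
remainder. In the limit,
$$
N=\hat l_0\log s+\hat l_1+\hat l_2s+O(s^{7/4}),\qquad 1-t\asymp s^2 .
$$

Since $d_-'=O(s^{3/4})$, we have $|d'|=|d_-'(e^L-1)|\lesssim|\mu|$. A zero of $d$
tends to $0$, so $M=O(s)$. By (\ref{inner}), $n_0\le Z(N)-1$. In particular
$Z(N)\ge1$, and Proposition \ref{p1}(a) shows that some $\hat l_j$ is non-zero.
Let $m$ be the first such index. Then $Z(N)\le3-m$ by Proposition \ref{p1}, and
$n_\infty\le m+1$ by Proposition \ref{p2}(b) and Rolle's theorem. Hence
$n_0+n_\infty\le3$, a contradiction. \hfill$\Box$

\section{The center $Q_4^-$: proof of Proposition \ref{p4}}

For $p=0$, the coordinates $u=1-3\eta$, $y=-3\xi$ turn (\ref{pq}) into
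$\dot u=uy$, $\dot y=1-u+y^2/3$. The singular point at infinity on the $y$-axis
is simple and persists. Hence an affine map and a scaling of time bring every
nearby field $X$ to the form
\begin{equation}\label{fam}
\dot u=uy+b,\qquad \dot y=g+fy+Fy^2,\qquad g=1-u+cu^2,\quad f=a+eu,
\end{equation}
with $a,b,c,e,F-\frac13$ small. Changing the signs of $y,\tau,a,b,e$, we may
assume $e\ge0$. Put $\nu=\max(e,|c|^{1/2})$.

Let $D$ be the disc bounded by the outermost of the four cycles, and $v_*$ the
maximum of $u$ on $D$. The line $u=0$ is invariant or without contact, so
$D\subset\{u>0\}$.

\medskip
\noindent\textbf{A Dulac function.} Let $\sigma=2F/(1+2F)$. The equations
$$
uP'-FP=-(2-\sigma)f,\qquad uQ'-2FQ=-2g-bP'-(1-\sigma)fP
$$
have unique polynomial solutions $P(u)$, $Q(u)$. Comparing powers of $y$, one
finds that $\Psi=y^2+Py+Q$ satisfies
\begin{equation}\label{dulac}
X\Psi-\sigma\Psi\dv X=\Phi(u),\qquad
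\Phi=bQ'+gP-\sigma fQ=\Phi_0+\Phi_1u+\Phi_2u^2+\Phi_3u^3 .
\end{equation}
Along our sequence,
\begin{gather}
P=(\tfrac{24}5+o(1))a-(\tfrac{12}5+o(1))eu,\notag\\
Q=3+o(1)+(6+o(1))u+(\tfrac{27}{25}e^2-\tfrac32c+o(\nu^2))u^2,\notag\\
\begin{aligned}
\Phi_0&=\tfrac{18}5a+6b+o(|a|+|b|+e),&\quad
\Phi_2&=o(e)+O(|a|\nu^2),\\
\Phi_1&=-\tfrac{36}5a-\tfrac{18}5e+o(|a|+|b|+e),&
\Phi_3&=-\tfrac95e\big(c+\tfrac6{25}e^2+o(\nu^2)\big).
\end{aligned}\label{Phi}
\end{gather}
Where $\Psi>0$, identity (\ref{dulac}) means that
\begin{equation}\label{div}
\dv(\Psi^{-1/\sigma}X)=-\sigma^{-1}\Phi\,\Psi^{-1-1/\sigma}.
\end{equation}
In particular $\Phi\not\equiv0$, since the focus is not a center.

We measure displacements by the flux of $\Psi^{-1/\sigma}X$. By Green's formula,
on compact parts of the annulus the displacement is a constant multiple of
$\iint\Phi\Psi^{-1-1/\sigma}du\,dy$, taken over the region inside one turn of the
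orbit. Divide it by the norm of $(\Phi_0,\dots,\Phi_3)$, and let $\hat\Phi_j$ be
the limits of the normalized coefficients. The quotient converges to a function
$M$ with
\begin{equation}\label{NA}
N=\frac{dM}{dh}=\mathrm{const}\sum_j\hat\Phi_j\oint\frac{u^jd\tau}{\Psi},
\end{equation}
where the integrals are taken for $X_0$.

We claim that $M\in\mathcal M_1$. For a generic $Q_4$ system in the family
(\ref{fam}), the identity $X\psi=\frac25\psi\dv X$ shows that $F=\frac13$, that
$\Psi$ is proportional to $\psi$, and that $\Phi=0$. By Green's formula again,
its Melnikov functions lie in the span of the four integrals
$\iint u^j\Psi^{-7/2}$. So this span is $\mathcal M_q$, and we let $q\to1$.

For large orbits we use two sections. The first is the curve $uy+b=0$, $u>2$, on
which $u$ is maximal along orbits; its coordinate is $v=u$. The second is the
segment $y=0$, $|u|<\frac12$. Let $v_1$ be a large constant. For
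$v_1\le v\le v_*$, the orbit through $v$ meets the second section in both
directions of time. Let $\gamma_v$ be the arc between these two points, and
$d(v)$ the flux between them. Put
$$
A_j(v)=\int_{\gamma_v}\frac{u^jd\tau}{\Psi},\qquad L=\sum_j\Phi_jA_j .
$$
Lemma \ref{l3} will show that $\Psi>0$ in $D$. By (\ref{div}) and Liouville's
formula, $d'$ is a nowhere vanishing multiple of $e^{-L/\sigma}-1$. So $d'$ and
$L$ have the same zeros.

\medskip
\noindent\textbf{Rescaling.} Let $\rho\to0$ with $\rho\ge\nu$. Put
$\bar u=\rho^2u$, $\bar y=\rho y$, $\bar\tau=\tau/\rho$, and let
$c/\rho^2\to\bar c$, $e/\rho\to\bar e$. The rescaled quadratic fields and the
functions $\rho^2\Psi$ converge to
\begin{gather}
\dot{\bar u}=\bar u\bar y,\qquad
\dot{\bar y}=-\bar u+\bar c\bar u^2+\bar e\bar u\bar y+\tfrac13\bar y^2,\label{lim}\\
\bar\Psi=\bar y^2-\tfrac{12}5\bar e\bar u\bar y+6\bar u
+(\tfrac{27}{25}\bar e^2-\tfrac32\bar c)\bar u^2 .\notag
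\end{gather}
The convergence is singular only where $\gamma_v$ runs along the line $u=0$, near
the origin of the rescaled plane. To treat this part, put
$$
\beta=\frac1F-2,\quad R=\sqrt{1+Fy^2},\quad u=\rho^\beta R^{1/F}w,\quad
\Omega(\rho)=\rho^\beta\int_0^{1/\rho}R^{\beta-2}dy .
$$
For fixed $\bar y\ne0$, the coordinate $w$ tends to
$\bar u(\sqrt3/|\bar y|)^3$. Since $\beta\to1$, we have
\begin{equation}\label{Om}
\rho+\rho^\beta\ll\Omega(\rho),\qquad
\Omega(\rho')\lesssim(\rho'/\rho)^{1/2}\,\Omega(\rho)\quad(\rho'\le\rho\le1).
\end{equation}

\begin{lemma}\label{l2}
Let $b\rho^{-\beta}\to\bar b$ with $|\bar b|\le W$, and let $\delta>0$ be small
in terms of $W$. An orbit starting at $\bar y=\pm\delta$, with complex
$|w|\le W$, continues to $y=0$ as a graph over the real variable $y$, with $w$
bounded independently of $\delta$. The integrals $A_j^\pm$ of $u^jd\tau/\Psi$
along it are holomorphic in the initial point, and uniformly
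\begin{gather*}
A_0^\pm\to A^*/2,\qquad \frac{A_1^\pm}{\Omega(\rho)}\to\frac{w_\pm}3,\qquad
\rho^{2j-3}A_j^\pm\to\int\frac{\bar u^jd\bar\tau}{\bar\Psi}\quad(j=2,3),\\
w|_{y=0}\to w_\pm\mp B^*\bar b .
\end{gather*}
Here $A^*,B^*$ are positive constants. The integral is taken along the
corresponding half-orbit of $(\ref{lim})$, which tends to the origin, and
$w_\pm$ is the limit of $\bar u(\sqrt3/|\bar y|)^3$ on it.
\end{lemma}

\begin{proof}
We have $u/R^2=(\rho R)^\beta w$. As long as $w$ is bounded and
$|y|\le\delta/\rho$,
$$
\dot y=R^2(1+\epsilon_1),\qquad\Psi=3R^2(1+\epsilon_2),
$$
where $|\epsilon_1|\lesssim(\rho R)^\beta|w|+|a|/R$ and
$|\epsilon_2|\lesssim(\rho R)^\beta|w|+o(1)$. Moreover,
$$
(1+\epsilon_1)\frac{dw}{dy}=b\rho^{-\beta}R^{-2-1/F}-\epsilon_1\frac{wy}{R^2}.
$$
The first term on the right is $O(WR^{-4})$. For $\delta'\le\delta$, the
integral of the second over $|y|\le\delta'/\rho$ is $O(\delta'^{1/2})+o(1)$. So
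for small $\delta$ the solution stays bounded up to $y=0$. The same estimate
applies to (\ref{lim}), so $w_\pm$ exists.

On $\delta'\le|\bar y|\le\delta$ the orbit converges to that of (\ref{lim}). On
$Y\le|y|\le\delta'/\rho$, with $Y$ large and $\delta'$ small, $w$ is nearly
constant, and hence close to $w_\pm$. This gives the limit of $w|_{y=0}$, with
$B^*=\int_0^\infty(1+y^2/3)^{-5/2}dy$. Finally,
$$
\frac{u^jd\tau}{\Psi}=
\frac{\rho^{j\beta}w^jR^{j/F-4}\,dy}{3(1+\epsilon_1)(1+\epsilon_2)} .
$$
Use dominated convergence, in $y$ for $j=0$ and in $\bar y$ for $j=2,3$. For
$j=1$, the ranges $|y|\le Y$ and $|\bar y|\ge\delta'$ contribute $O(\rho^\beta)$
and $O(\rho)$, which are negligible by (\ref{Om}).
\end{proof}

Suppose that $\bar b$ is finite, and that the orbit of (\ref{lim}) through
$(\zeta,0)$ tends to the origin at both ends, with finite $w_\pm$ and with
$\bar\Psi>0$. Let $\bar A_j(\zeta)=\int\bar u^jd\bar\tau/\bar\Psi$ along it. The
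regular part of the arc contributes $O(\rho^{3-2j})$ to $A_j$. So for
$v=\zeta\rho^{-2}$, uniformly for nearby complex $\zeta$,
\begin{equation}\label{conv}
\Big(\frac{A_1}{\Omega(\rho)},\ A_0,\ \rho A_2,\ \rho^3A_3\Big)\to
\Big(\frac{w_++w_-}3,\ A^*,\ \bar A_2,\ \bar A_3\Big).
\end{equation}

If $\rho\gg\nu$, then $\bar c=\bar e=0$, and the orbits are
$\bar y^2=6\zeta^{1/3}\bar u^{2/3}-6\bar u$. By homogeneity, the four limits are
positive multiples of
\begin{equation}\label{pow}
\zeta^{-1/2},\quad1,\quad\zeta^{1/2},\quad\zeta^{3/2}.
\end{equation}
This applies in particular to $X_0$ itself, for which $1-t\asymp1/v$. There
\begin{equation}\label{growth}
0<A_1\to0,\quad A_0\asymp1,\quad A_2\asymp(1-t)^{-1/2},\quad
A_3\asymp(1-t)^{-3/2}.
\end{equation}
Hence $M\ne0$, inequalities (\ref{inner}) hold, and $v_*\to\infty$.

\medskip
\noindent\textbf{A priori estimates.} At the scale $\rho=\nu$ we have
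$\max(\bar e,|\bar c|^{1/2})=1$. By (\ref{Phi}), either
$|\Phi_3|\asymp\nu^3$, or $(\bar c,\bar e)$ is one of
$$
\text{(I)}\ \ (1,0),\qquad\text{(II)}\ \ (-1,0),\qquad
\text{(III)}\ \ (-\tfrac6{25},1).
$$
Put $T=|\Phi_0|+\nu^{-1}|\Phi_2|+\nu^{-3}|\Phi_3|$. If $\nu=0$, this scale is
absent.

\begin{lemma}\label{l3}
{\rm(a)} $|b|\lesssim\max(\nu,v_*^{-1/2})^\beta$. \ {\rm(b)} $\Psi>0$ in $D$. \
{\rm(c)} If $v_*\gtrsim\nu^{-2}$, then $|\Phi_1|\lesssim|\Phi_0|+o(T)$.
\end{lemma}

\begin{proof}
(a) Otherwise take $\rho=|b|^{1/\beta}$. Then $\bar b=\pm1$,
$\bar c=\bar e=0$ and $\rho^{-2}\ll v_*$. Fix $\zeta$ so large that $w_\pm<B^*$.
By Lemma \ref{l2}, one end of the arc through $v=\zeta\rho^{-2}$ has $u<0$. But
this arc lies in $D$.

(b), (c) There is $\varepsilon_0>0$ such that $\Psi>0$ for
$0\le u\le\varepsilon_0\nu^{-2}$. So we may assume $v_*\gtrsim\nu^{-2}$.

Let $|\Phi_3|\asymp\nu^3$. Since $\Phi_0$, $\Phi_1$ and $\Phi_2/\nu$ tend to $0$,
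(c) holds, and $\Phi$ has a constant sign for $u\ge\varepsilon_0\nu^{-2}$. On
$\Psi=0$ we have $X\Psi=\Phi$. So a point of $D$ with $\Psi\le0$ would stay in
$\Psi\le0$ in one direction of time. This is impossible, because every orbit in
$D$ visits the strip $0<u<2$ in both directions of time.

In cases (I)--(III) we show that
\begin{equation}\label{low}
\Psi\gtrsim1+u+\nu^2u^2+y^2\quad\text{in }D .
\end{equation}
In case (II) this holds on the whole half-plane $u>0$. In case (I), a saddle
lies on $uy+b=0$ near $\bar u=1$. It is outside $D$, so $\bar u\le1+o(1)$ in $D$,
and (\ref{low}) follows. In case (III),
$\bar\Psi=(\bar y-\frac65\bar u)^2+6\bar u$. On the half-line
$\bar y=\frac34\bar u+2$, $\bar u\ge0$, system (\ref{lim}) gives
$$
\dot{\bar y}-\tfrac34\dot{\bar u}=\tfrac{27}{200}\bar u^2+\tfrac12\bar u+\tfrac43 .
$$
So the half-line is without contact for all nearby fields, and $D$ lies below
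it. Again (\ref{low}) follows.

By (\ref{div}), $\sum\Phi_jM_j=0$, where $M_j=\iint_Du^j\Psi^{-1-1/\sigma}$.
Since $1/\sigma\to\frac52$, integration of (\ref{low}) in $y$ gives
$M_j\lesssim\int_0^\infty u^j(1+u+\nu^2u^2)^{-11/4}du$. Thus $M_0\lesssim1$,
$M_2\lesssim\nu^{-1/2}$ and $M_3\lesssim\nu^{-5/2}$. Also $M_1\gtrsim1$, and (c)
follows.
\end{proof}

\noindent\textbf{Counting the zeros.} Choose $v_1$ beyond all zeros of $M$ and
$N$. By Rolle's theorem, $L$ has at least $n_\infty-1$ zeros in $(v_1,v_*]$, and
at least $n_\infty$ if $|M|$ increases at $v_1$. Together with (\ref{inner}),
this gives
\begin{equation}\label{four}
Z(N)+\#\{v\in(v_1,v_*]:L(v)=0\}\ge4 .
\end{equation}
These zeros of $L$ tend to infinity. We keep at most four of them and group them
by order of magnitude. Each group has either $v\asymp\rho^{-2}$ with
$\nu\ll\rho\ll1$, or $v\gtrsim\nu^{-2}$. By Lemma \ref{l3}(a), $\bar b$ is
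finite at each of these scales, the last one being $\rho=\nu$.

For a scale $\rho$, including $\rho=1$, normalize the vector
$$
\big(\Omega(\rho)\Phi_1,\ \Phi_0,\ \rho^{-1}\Phi_2,\ \rho^{-3}\Phi_3\big)
$$
and let $(\phi_0,\phi_1,\phi_2,\phi_3)$ be its limit. Let $i^-(\rho)$ and
$i^+(\rho)$ be the first and the last index with $\phi_i\ne0$. By (\ref{Om}),
\begin{equation}\label{mono}
i^+(\rho)\le i^-(\rho')\qquad\text{if }\rho'\ll\rho .
\end{equation}
We now bound each contribution to (\ref{four}).
\begin{enumerate}
\item $Z(N)\le i^+(1)$, by (\ref{NA}), (\ref{growth}) and Proposition
\ref{p1}(b). If $i^+(1)=0$, we use that $\oint u\,d\tau/\Psi>0$.
\item At a scale $\nu\ll\rho\ll1$ there are at most $i^+(\rho)-i^-(\rho)$ zeros.
Indeed, the normalized $L$ converges to a combination of the powers (\ref{pow}),
and the theorems of Descartes and Hurwitz apply.
\item There are at most $3-i^-(\nu)$ zeros with $v\gtrsim\nu^{-2}$, by Lemma
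\ref{l4} below.
\end{enumerate}
By (\ref{mono}), these bounds add up to at most three, which contradicts
(\ref{four}). It remains to prove the following lemma.

\begin{lemma}\label{l4}
$L$ has at most $3-i^-(\nu)$ zeros with $\nu^{-2}\lesssim v\le v_*$.
\end{lemma}

\begin{proof}
Bars refer to the scale $\rho=\nu$, and $i^-=i^-(\nu)$. Lemma \ref{l3}(c) and
$\Omega(\nu)\to0$ give $\phi_0=0$.

\emph{The case $i^-=3$.} This includes the case $|\Phi_3|\asymp\nu^3$. Multiply
$\Phi$ by a constant so that $\Phi_3=\nu^3$. By Lemma \ref{l3}(c),
$\Phi=\nu^3u^3+o(1+u+\nu u^2)$ for $u>0$. Fix a small $\varepsilon>0$. We show
that $L(v)>0$ for $v\ge2\varepsilon^2\nu^{-2}$.

Let $\gamma'$ be the arc through $\varepsilon^2\nu^{-2}$. At the scale
$\nu/\varepsilon$, the limit system is close to the one with $\bar c=\bar e=0$,
so Lemma \ref{l2} applies to $\gamma'$. Thus $\gamma'$ has two end parts on which
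$u\le\varepsilon_2R^2$, and a middle part on which $u>\varepsilon_1\nu^{-2}$, for
suitable small constants $\varepsilon_2$ and $\varepsilon_1<\varepsilon^2$. Hence
$\gamma'$ goes around the convex set
$\{\varepsilon_2R^2<u\le\varepsilon_1\nu^{-2}\}$, and the larger arc $\gamma_v$
avoids this set.

The part of $\gamma_v$ with $u\le\varepsilon_1\nu^{-2}$ consists of two arcs. On
them $u\le\varepsilon_2R^2$, and therefore $\dot y\asymp\Psi\asymp R^2$. It
follows that
$$
\int(1+u+\nu u^2)\frac{d\tau}\Psi\lesssim
\int_{-\infty}^\infty\big(R^{-2}+\nu\min(1,(\nu R)^{-4})\big)dy\lesssim1
$$
over this part, so its contribution to $L$ is at least $-o(1)$.

On the rest of $\gamma_v$ we have $\Phi\ge\frac12\nu^3u^3$. In the sector
$\bar u\ge\varepsilon^2$, $|\bar y|\le\bar u$, this gives
$\Phi\,d\tau/\Psi\gtrsim\bar u\,d\bar\tau$. In the same sector, $\log\bar u$ and
$\bar y/\bar u$ have derivatives $O(\bar u)$ with respect to $\bar\tau$. The arc
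starts at $\bar u\ge2\varepsilon^2$, $\bar y/\bar u=o(1)$, and has to leave the
sector. So this part contributes at least a positive constant, and $L>0$.

\emph{The case $i^-\in\{1,2\}$.} We are in one of the cases (I)--(III). The
formulas below show that (\ref{conv}) applies for $0<\zeta<\zeta_*$, where
$\zeta_*=1$ in case (I) and $\zeta_*=\infty$ otherwise. The normalized $L$
converges to
$$
\ell=\phi_1A^*+\phi_2\bar A_2+\phi_3\bar A_3 .
$$

\emph{Cases} (I) \emph{and} (II). By (\ref{Phi}), $e\asymp\nu^{-2}|\Phi_3|\le\nu T$
and $|a|\lesssim|\Phi_0|+|\Phi_1|+e\lesssim T$. So $\Phi_2/\nu=o(T)$, that is,
$\phi_2=0$ and $i^-=1$. The orbits of (\ref{lim}) are
$$
\bar y^2\bar u^{-2/3}+V(\bar u)=\mathcal E,\qquad
V=6\bar u^{1/3}-\tfrac32\bar c\bar u^{4/3},\quad\mathcal E=V(\zeta),
$$
and $\bar\Psi=\mathcal E\bar u^{2/3}$ on them. The substitution $V=\mathcal Ex$
gives
$$
\bar A_3=\frac1{\sqrt6}\int_0^1S\big(V^{-1}(\mathcal Ex)\big)
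\sqrt{\frac x{1-x}}\,dx,\qquad
S(\bar u)=\frac{\bar u^{3/2}}{(1-\bar c\bar u)\sqrt{1-\bar c\bar u/4}} .
$$
Since $S'>0$, we have $\bar A_3'>0$. In case (I), $\bar A_3\to\infty$ as
$\zeta\to1$. In case (II), $2-S(\bar u)\gtrsim(1+\bar u)^{-1}$. So $\bar A_3$ has
a finite limit, and $\bar A_3(\infty)-\bar A_3(\zeta)\gtrsim1/\zeta$ for large
$\zeta$.

\emph{Case} (III). Put $x=(\bar y-\frac65\bar u)\bar\Psi^{-1/2}$ and
$\chi=\frac12(3x-x^3)$. Then $1-x^2=6\bar u/\bar\Psi$ and
$\dot x=-\bar u\bar\Psi^{-1/2}$, and
$$
\mathcal E=15\,\bar u\bar\Psi^{-3/2}-\chi
$$
is a first integral. On $\bar y=0$ it decreases from $\infty$ to $1$, with
$\mathcal E-1\asymp\zeta^{-2}$ for large $\zeta$. Along each orbit with
$\mathcal E>1$, the variable $x$ runs through $(-1,1)$ and both ends tend to the
origin, with finite $w_\pm$. Up to positive constant factors,
$$
\bar A_2=\int_{-1}^1\frac{(1-x^2)\,d\chi}{\mathcal E+\chi},\qquad
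\bar A_3=\int_{-1}^1\frac{(1-x^2)^4d\chi}{(\mathcal E+\chi)^3}
=\frac{16}9\int_{-1}^1\frac{(5x^2-1)\,d\chi}{\mathcal E+\chi}.
$$
The last equality comes from two integrations by parts. Note that
$1+\chi=\frac12(1+x)^2(2-x)$. Hence $\bar A_3\to\infty$ as $\zeta\to\infty$,
while $\bar A_2'>0$ and
$\bar A_2(\infty)-\bar A_2(\zeta)\asymp\sqrt{\mathcal E-1}\asymp1/\zeta$.

Expanding in powers of $1/\mathcal E$, we get
$$
\ell=\phi_1A^*+\sum_{n\ge0}m_n\mathcal E^{-2n-1},\qquad
m_n=\int_0^1(\alpha_1+\alpha_2x^2)\chi^{2n}d\chi ,
$$
with constants $\alpha_1,\alpha_2$. If $\alpha_1+\alpha_2x^2$ changes sign at
$\chi=\chi_0\in(0,1)$, then $m_n\chi_0^{-2n}$ is monotone in $n$. So $m_n$ changes
sign at most once. By Descartes' rule, $\ell$ has at most $3-i^-$ zeros.

\emph{The end $\zeta\to\zeta_*$.} In case (I) the arcs pass near the saddle
$(1,0)$, which has $r=1$. Let $s$ be their distance from its stable separatrix
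on a fixed transversal. In cases (II) and (III) let $s=1/\zeta$. The arcs follow
the equator of the rescaled plane to two saddles with $r=2$. In case (II) these
are the two ends of the axis $\bar u=0$. In case (III) they are its lower end and
the point $\bar y/\bar u=\frac3{10}$, whose finite separatrix is $\mathcal E=1$.

In every case the finite separatrices tend to the origin with finite $w_\pm$.
The rescaled fields belong to the analytic family of all quadratic fields. For
$j\le3$, the forms $\bar u^jd\bar\tau/\bar\Psi$ are regular in the compactified
time along these arcs, away from the origin. We may therefore apply Proposition
\ref{p2}(a) up to the sections $|\bar y|=\delta$ near the origin. By Lemma
\ref{l2}, the remaining parts add to the normalized $L$ uniformly bounded
holomorphic functions of the end points. So the normalized $L$ has the form
(\ref{exp}), with bounded coefficients and a uniform remainder, and the limit
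coefficients are those of $\ell$. We conclude by Proposition \ref{p2}(b) and
Hurwitz's theorem.

If $\ell$ is unbounded, no zero tends to $\zeta_*$, and $\ell$ has at most
$3-i^-$ zeros by the above.

If $\ell$ is bounded, it equals $\phi_1A^*$ plus a multiple of one positive
function with positive derivative. This function is $\bar A_3$ in case (II) and
$\bar A_2$ in case (III); in case (I) the multiple is zero. Suppose
$\ell(\zeta_*)\ne0$. Then at most one zero tends to $\zeta_*$, and $\ell$ has at
most one zero, and none if $\phi_1=0$. Suppose $\ell(\zeta_*)=0$. Then $i^-=1$
and $\ell$ has no zeros. Also $|\ell|\gtrsim s$, so $\hat l_2\ne0$ and at most two
zeros tend to $\zeta_*$. In all cases the total is at most $3-i^-$.
\end{proof}

Proposition \ref{p4} is proved, and with it Theorem \ref{th1}.

\begin{thebibliography}{99}
\bibitem{AAR} G. E. Andrews, R. Askey, R. Roy, \emph{Special Functions},
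Cambridge University Press, 1999.
\bibitem{Ba} N. N. Bautin, On the number of limit cycles which appear with the
variation of coefficients from an equilibrium position of focus or center type,
\emph{Mat. Sb.} 30 (1952), 181--196.
\bibitem{CGS} L. A. Cherkas, A. A. Grin, K. R. Schneider, Dulac-Cherkas functions
for generalized Li\'enard systems, \emph{Electron. J. Qual. Theory Differ. Equ.}
(2011), No. 35, 1--23.
\bibitem{Co} W. A. Coppel, A survey of quadratic systems, \emph{J. Differential
Equations} 2 (1966), 293--304.
\bibitem{DR} F. Dumortier, R. Roussarie, Abelian integrals and limit cycles,
\emph{J. Differential Equations} 227 (2006), 116--165.
\bibitem{GI} L. Gavrilov, I. D. Iliev, Quadratic perturbations of quadratic
codimension-four centers, \emph{J. Math. Anal. Appl.} 357 (2009), 69--76.
\bibitem{I97} I. D. Iliev, Inhomogeneous Fuchs equations and the limit cycles in
a class of near-integrable quadratic systems, \emph{Proc. Roy. Soc. Edinburgh
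Sect. A} 127 (1997), 1207--1217.
\bibitem{I98} I. D. Iliev, Perturbations of quadratic centers, \emph{Bull. Sci.
Math.} 122 (1998), 107--161.
\bibitem{MV} D. Mar\'{\i}n, J. Villadelprat, The cyclicity of hyperbolic
hemicycles, arXiv:2501.16924.
\bibitem{MZ} Q. Meng, Y. Zhao, Cyclicity of period annuli of quadratic
codimension four centers, arXiv:2611.33230.
\bibitem{OA} OpenAI, Uniform bounds for planar polynomial limit cycles, preprint
(2026), github.com/openai/math.
\bibitem{Ro} R. Roussarie, \emph{Bifurcation of Planar Vector Fields and
Hilbert's Sixteenth Problem}, Birkh\"auser, 1998.
\bibitem{RR} R. Roussarie, C. Rousseau, Finite cyclicity of some center graphics
through a nilpotent point inside quadratic systems, arXiv:1506.07104.
\bibitem{Sch} D. Schlomiuk, Algebraic particular integrals, integrability and the
problem of the center, \emph{Trans. Amer. Math. Soc.} 338 (1993), 799--841.
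\bibitem{Sw} G. \'Swirszcz, Cyclicity of infinite contour around certain
reversible quadratic center, \emph{J. Differential Equations} 154 (1999),
239--266.
\bibitem{Zh} Y. Zhao, On the number of limit cycles in quadratic perturbations of
quadratic codimension-four centres, \emph{Nonlinearity} 24 (2011), 2505--2522.
\bibitem{Zo} H. \.Zo{\l}\c{a}dek, Quadratic systems with center and their
perturbations, \emph{J. Differential Equations} 109 (1994), 223--273.
\end{thebibliography}

\end{document}
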